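\documentclass[notitlepage,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{How fast must an intermediate state evolve for energy transfer
to accelerate the cosmic expansion?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conversion of matter to radiation can accelerate the cosmic expansion
only through an intermediate state with negative pressure. We determine what
more is needed when such states are localized in disjoint spherical envelopes.
The states may form, decay, exchange energy and be densely packed. In general
relativity without symmetry we find that the mean equation of state obeys
$w\geq-u^2/3$, up to explicit small terms. Here, with $c=1$, $u^2$ bounds the
radius of an envelope times its acceleration; for a transient state $u$ is the
diameter divided by the lifetime. We construct solutions of the Einstein
equations that come arbitrarily close to the bound for all $u\leq\sqrt3$, and
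for all $u\leq\sqrt2$ under the dominant energy condition. The threshold for
accelerated expansion is therefore exactly $u=1$. Above it, microscopic sizes
and lifetimes are sufficient.
\end{abstract}

\keywords{Accelerated cosmic expansion, Dark energy, Virial theorem}

\maketitle

\section{Introduction}

The expansion of the universe is accelerating today, and it probably did so at
very early times too. The usual explanations add an ingredient that fills
space, such as a cosmological constant or a scalar field. It would be more
economical to obtain the acceleration from local processes. Proposals of this
kind include cosmic anti-friction \cite{Zimdahl}, attractive interactions
between particles \cite{Gondolo,Diez}, and compact objects with negative
internal pressure \cite{Croker}. Erdem \cite{Erdem} asked whether the
conversion of matter to radiation is enough. Treating each component as a
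homogeneous fluid, he found that it is not, unless an intermediate state with
a negative equation of state is formed. He also argued that states of
microscopic size and lifetime have no net effect, so that the present
acceleration would need a lifetime of cosmological length.

This criterion leaves much open, because negative pressure is common: even the
proton is under tension in part of its interior. For isolated objects the
question is settled by the virial theorem. The integrated stress of a static
object vanishes \cite{Laue}, which was used against compact objects as dark
energy in \cite{Avelino}. The strongest version known to us is due to Avelino
and Pinto \cite{AP}. They consider, in a flat Robertson-Walker background, a
system that stays in a bounded region, has bounded energy, obeys the dominant
energy condition (DEC), and whose energy-momentum tensor vanishes near the
boundary of the region. They show that its time-averaged integrated stress
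tends to zero. The last assumption excludes energy transfer, which is the
defining property of an intermediate state.

In this paper we allow arbitrary energy transfer. The mean pressure can then
be negative, and we find its optimal lower bound. This replaces the criterion
of \cite{Erdem} by a quantitative one with an exact threshold. It also shows
that the conclusion of \cite{AP} survives energy transfer below that threshold
and fails above it.

We set $c=1$ and consider a spacetime $I\times\Sigma$, with $\Sigma$ closed,
that obeys $G_{\mu\nu}=8\pi G\,T_{\mu\nu}$. No symmetry is assumed. We take the
slices $\Sigma_t$ to have constant mean curvature $\Theta(t)$, as
Robertson-Walker slices do, and normalize $t$ so that the lapse $N$ has unit
volume average. We define the scale factor by $a^3={\rm vol}\,\Sigma_t$, so that
$\Theta=3\dot a/a$. In an orthonormal frame adapted to the slices we write
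$\rho=T^{00}$, $j^i=T^{0i}$, $\sigma^{ij}=T^{ij}$,
$p=\frac13{\rm tr}\,\sigma$, and
\begin{equation}
E(t)=\int_{\Sigma_t}N\rho\,dV,\qquad P(t)=\int_{\Sigma_t}Np\,dV .
\end{equation}
A subscript on $E$ or $P$ restricts the integral to a region. The Raychaudhuri
equation reads
$\dot\Theta=-N[\frac13\Theta^2+({\rm shear})^2+4\pi G(\rho+3p)]+\Delta N$.
Integrating it over $\Sigma_t$ (compare \cite{Buchert}) gives
\begin{equation}
a^2\ddot a\;\leq\;-\frac{4\pi G}{3}\,(E+3P). \label{ray}
\end{equation}

We call $T^{\mu\nu}$ \emph{ordinary} at a point if it lies in the convex cone
${\cal K}$ generated by the tensors $k^\mu k^\nu$ with $k$ timelike or null.
This covers every mixture of particles and incoherent radiation, in or out of
equilibrium. An ordinary tensor obeys the DEC and is positive semidefinite, so
it has $p\geq0$. The intermediate states are the regions where $T^{\mu\nu}$ is
not ordinary. Their rate of evolution will be measured by a number $u$, and
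there are two cases:\\
{\it i)} For $u<1$ there is no accelerated expansion, whatever the equation of
state inside the intermediate states. This is shown in Section II.\\
{\it ii)} For every $u>1$ there are accelerating solutions that obey the DEC
and whose intermediate states are arbitrarily small and short-lived. They are
constructed in Section III.

\section{The case of slowly evolving intermediate states}

\subsection{General discussion}

We enclose the intermediate states in \emph{envelopes}. An envelope is a
region $f<0$, where $f$ is smooth near the closure of the region and $df\neq0$
on its boundary. Let $f_a$ and $f_{ab}$ be the frame components of
$\nabla_\mu f$ and $\nabla_\mu\nabla_\nu f$, and define
\begin{equation}
v_i=-f_{0i},\qquad U=f_{00}-|\bm v|^2 .
\end{equation}
The basic example is a ball with center $\bm c(t)$ and radius $r(t)$ in flat
space. For $f=\frac12(|\bm x-\bm c|^2-r^2)$ one has
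\begin{equation}
f_{ij}=\delta_{ij},\qquad \bm v=\dot{\bm c},\qquad
U=-\frac12\frac{d^2(r^2)}{dt^2}-\ddot{\bm c}\cdot(\bm x-\bm c). \label{ball}
\end{equation}
Thus $\bm v$ is the velocity of the envelope, and $U$ is essentially its
radius times the inward acceleration of its surface. An envelope may appear
and disappear, or it may last forever.

Fix an interval $[t_1,t_2]$ and let $O$ be the union of the envelopes. We
assume $\rho\geq0$ and the following.

(H1) There are finitely many envelopes in the interval, and their closures are
disjoint. Outside $O$ the tensor $T^{\mu\nu}$ is ordinary, except possibly in a
region $X$ that avoids the closed envelopes and in which only $p\geq-\rho$ is
required.

(H2) The envelopes are nearly spherical, have size $\ell$, and evolve at a rate
at most $u$. That is, in $O$,
\begin{equation}
\|f_{ij}-\delta_{ij}\|\leq\epsilon,\qquad
|f_0|,\ (f_if_i)^{1/2}\leq N\ell,\qquad U\leq u^2 ,
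\end{equation}
where $\|\cdot\|$ is the operator norm.

(H3) The envelopes do not outrun their contents:
\begin{equation}
\int_{t_1}^{t_2}dt\int_{O\cap\Sigma_t}N(\rho|\bm v|^2-2\bm j\cdot\bm v)\,dV
\leq\epsilon\int_{t_1}^{t_2}E_O\,dt . \label{outrun}
\end{equation}
For the ball (\ref{ball}), the inner integral is the enclosed energy times
$|\bm v-\bm V|^2-|\bm V|^2$, where $\bm V$ is the mean velocity of that energy.
So (H3) holds both for envelopes at rest and for envelopes that move with their
contents.

We also let $\kappa$ be a number such that, on every slice,
\begin{equation}
\int_{O\cap\Sigma_t}N(\rho+|\bm j|+\|\sigma\|_1)\,dV\leq\kappa E_O ,
\label{kappa}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The DEC would give $\kappa=5$, but we do
not assume it. The number $\kappa$ will appear only multiplied by $\epsilon$ or
$\ell$. Nothing is assumed about the energy flux across the envelopes or about
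the distances between them.

Since $T^{\mu\nu}$ is symmetric and conserved,
$\nabla_\mu(T^{\mu\nu}\partial_\nu f)=T^{ab}f_{ab}$. We integrate this over $O$
between $t_1$ and $t_2$, with $d{\rm vol}=N\,dV\,dt$, and obtain
\begin{equation}
\int_O T^{ab}f_{ab}\,d{\rm vol}={\cal V}(t_2)-{\cal V}(t_1)
+\int T^{\mu\nu}\partial_\mu f\,\partial_\nu f\;\delta(f)\,d{\rm vol},
\label{virial}
\end{equation}
where
\begin{equation}
{\cal V}(t)=\int_{O\cap\Sigma_t}(\rho f_0+j^if_i)\,dV,\qquad
|{\cal V}|\leq\kappa\ell E_O .
\end{equation}
The last term of (\ref{virial}) is a spacetime version of the external
pressure term in the classical virial theorem, and it contains all of the
energy transfer. It is non-negative, because $T^{\mu\nu}$ is positive
semidefinite on the boundary. This holds whether the boundary is timelike, null
or spacelike, so it covers the formation and the decay of a state. (Testing a
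stress of one sign against a vector field is also the standard method for
cable webs and masonry; see for example \cite{Bouchitte}.)

The integrand on the left of (\ref{virial}) is
\begin{equation}
T^{ab}f_{ab}=3p+\rho\,U+(\rho|\bm v|^2-2\bm j\cdot\bm v)
+\sigma^{ij}(f_{ij}-\delta_{ij}).
\end{equation}
By (H2), (H3) and (\ref{kappa}), its integral is at most
$\int[3P_O+(u^2+\epsilon')E_O]\,dt$, where $\epsilon'=(1+\kappa)\epsilon$.
Outside $O$ we have $p\geq0$, except in $X$, where $p\geq-\rho$. Adding these
contributions and using (\ref{ray}) proves the following.

\medskip\noindent{\bf Result 1.} {\it Under the above assumptions
\begin{equation}
3\int_{t_1}^{t_2}P\,dt\geq-\int_{t_1}^{t_2}\big[(u^2+\epsilon')E_O+3E_X\big]dt
-\kappa\ell\,[E_O(t_1)+E_O(t_2)]. \label{main}
\end{equation}
In particular, if $X$ is empty and $\mu=1-u^2-\epsilon'>0$, then
\begin{equation}
\int_{t_1}^{t_2}a^2\ddot a\,dt\leq-\frac{4\pi G}{3}
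\Big\{\mu\int_{t_1}^{t_2}E\,dt-\kappa\ell\,[E(t_1)+E(t_2)]\Big\},
\label{noacc}
\end{equation}
and $\ddot a\geq0$ can hold throughout the interval only if
$t_2-t_1\leq(2\kappa\ell/\mu)\max E/\min E$.}\medskip

Suppose that $X$ is empty, that $\epsilon'$ is negligible, and that the
interval is much longer than $\kappa\ell\max E/\min E$. Then (\ref{main}) says
that the mean equation of state $w=\int P\,dt/\int E\,dt$ obeys
\begin{equation}
w\;\geq\;-\frac{u^2}{3}. \label{w}
\end{equation}
The averaging time is compared with the size of the states, and it need not
exceed their lifetime. The region $X$ accounts for states that are too crowded
to be enclosed separately. In the same limit, and for $u<1$, acceleration
requires $X$ to hold a fraction of the energy of at least $(1-u^2)/(3-u^2)$. So
rare overlaps do not change the conclusion. If there are no intermediate states
at all, we recover the result of \cite{Erdem} for instantaneous interactions.

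\subsection{A particle physics description}

Consider first a resonance that stays in a ball of diameter $D$ for a time
$\tau$. It lies in the spacetime ellipsoid
\begin{equation}
|\bm x|^2+\frac{D^2}{\tau^2}\,t^2\leq\frac{D^2}{2},
\end{equation}
whose diameter and duration are $\sqrt2D$ and $\sqrt2\tau$. By (\ref{ball}) this
envelope has $u=D/\tau$. The same holds for a resonance in uniform motion, with
a moving envelope. Hence
\begin{equation}
w\geq-\frac13\Big(\frac{D}{\tau}\Big)^2 .
\end{equation}
For $D=10^{-10}$\,m and $\tau=10^{-8}$\,s this is $w\geq-4\times10^{-22}$, even
if the resonances carry all of the energy and have $p=-\rho$ inside. A longer
lifetime makes a localized state less able to accelerate the expansion.

Next consider a state that is produced at one event $x_1$ and ends at another
event $x_2$, as in a Feynman diagram, and that stays in the causal diamond
between them. For any event $x$ in the diamond, $x-x_1$ and $x_2-x$ are future
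causal vectors, so their \emph{Euclidean} scalar product is non-negative. This
says that $x$ lies in the Euclidean four-ball with diameter $x_1x_2$. That ball
is an envelope with $\bm v=0$ and $u=1$. If these balls are disjoint,
(\ref{w}) gives $w\geq-1/3$. So causal production and decay lead exactly to the
borderline of acceleration.

For a persistent ball of radius $R$ and acceleration $g$, (\ref{ball}) gives
$u^2=gR$. The value $u=1$ is then the familiar limit $gR=1$ for a rigid body.

Finally, the expansion contributes very little to $\epsilon$. In a flat
Robertson-Walker metric let $\bm y$ be the physical displacement from a comoving
center, and take $f=\frac12(|\bm y|^2-r^2(t))$. Then
\begin{equation}
f_{ij}=(1-H\partial_tf)\,\delta_{ij},\qquad \bm v=-H\bm y,\qquad
U=-\frac12\frac{d^2(r^2)}{dt^2}+\frac{\ddot a}{a}|\bm y|^2 ,
\end{equation}
where $\partial_t$ is taken at fixed comoving position. So $\epsilon$ is of
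order $\kappa H\ell$, however long the state lives.

\section{The case of rapidly evolving intermediate states}

\subsection{General discussion}

We now show that (\ref{w}) cannot be improved, and that acceleration occurs as
soon as $u>1$. Define
\begin{equation}
w_{\rm D}(u)=
\begin{cases}
-u^2/3, & u^2\leq2,\\
-u^2/(1+u^2), & u^2\geq2 .
\end{cases}
\end{equation}

\noindent{\bf Result 2.} {\it Let $u>0$ and $w<0$ satisfy either
\[
\text{(a)}\quad u\leq\sqrt3\ \text{ and }\ w>-u^2/3,
\qquad\text{or}\qquad
\text{(b)}\quad w>w_{\rm D}(u).
\]
Let $a_0(t)$ be an expanding flat Robertson-Walker solution with $p=w\rho$, on
any compact time interval $I$. Then there is a sequence of smooth solutions of
the Einstein equations on $I\times T^3$, with slices of constant mean curvature
and $\rho>0$, such that:
\begin{enumerate}
\item (H1)--(H3) hold with this $u$, with $X$ empty, with $\kappa$ fixed, and
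with $\epsilon,\ell\to0$.
\item The metrics converge in $C^1$ to the Robertson-Walker metric,
$\dot a\to\dot a_0$ uniformly, and $\int P\,dt/\int E\,dt\to w$.
\item The size and the duration of the connected regions where $T^{\mu\nu}$ is
not ordinary tend uniformly to zero.
\end{enumerate}
In case (a) the envelopes are ellipsoids with $D/\tau<u$. In case (b) the DEC
holds everywhere.}\medskip

For $u>1$ we may take $w_{\rm D}(u)<w<-1/3$. Then $\dot a$ follows an
accelerating solution for any prescribed number of e-folds, apart from
oscillations of vanishing amplitude, and the left side of (\ref{noacc}) has a
positive limit.

It is enough to work in flat space. By a \emph{pattern} we mean the following
data in Minkowski space, periodic in time and with period 1 in each space
direction:

(P1) a smooth symmetric tensor $S$ with $\partial_\mu S^{\mu\nu}=0$ and
$S^{00}>0$, whose mean $\bar S$ is proportional to ${\rm diag}(1,w',w',w')$;

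(P2) a locally finite family of envelopes (\ref{ball}) with fixed centers,
disjoint closures and $\sup U<u^2$;

(P3) a locally finite family of bounded open \emph{cores}, with disjoint
closures inside the envelopes, such that outside the cores $S$ lies in the
interior of ${\cal K}$.

We call a pattern \emph{dominant} if $S$ lies everywhere in the interior of the
cone defined by the DEC. Appendix A shows that a pattern gives the solutions of
Result 2 for every $w$ with $w'<w<0$, and that they obey the DEC if the pattern
is dominant.

We use three elementary facts. First, ${\rm diag}(1,q,q,q)$ is interior to
${\cal K}$ for $0<q\leq1/5$. Indeed, it is the average of
$(1,\bm v)\otimes(1,\bm v)$ over $|\bm v|\leq\sqrt{5q}$, and a non-zero quadratic
form that is non-negative on causal vectors is positive on such an average. We
write $\Gamma={\rm diag}(1,\frac15,\frac15,\frac15)$. Second, smoothing with a
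non-negative kernel preserves the conservation law, the mean, and membership of
a closed convex cone. Third, the \emph{speed-up}
\begin{equation}
(\rho,\bm j,\sigma)(t,\bm x)\;\longrightarrow\;
(\rho,\,s\bm j,\,s^2\sigma)(st,\bm x) \label{speed}
\end{equation}
preserves the conservation law. It multiplies velocities by $s$, and multiplies
$w'$ and $U$ by $s^2$.

\subsection{Two concrete models}

In an isolated object, tension sets the constituents in motion, and their
kinetic pressure cancels it. Both of our models avoid this. Matter is pulled one
way by one intermediate state, and is then handed to another that pulls it back.

\subsubsection{A lattice of short-lived states}

Consider the $D_4$ lattice $\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ in spacetime.
Its minimal Euclidean distance is 1. Choose
\begin{equation}
0<z<\frac13,\qquad 0<\zeta<\frac{1-3z}{2(1+3z^2)},\quad\zeta<\frac14,\qquad
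\alpha_0=\frac14-\zeta,\qquad \alpha_1=\frac14+\zeta z .
\end{equation}
Around each lattice point place the box with vertices
$(\pm\alpha_0,\alpha_1\bm e)$, where $\bm e\in\{\pm1\}^3$. Since
\begin{equation}
\alpha_0^2+3\alpha_1^2=\frac14-\frac{\zeta}{2}(1-3z)+\zeta^2(1+3z^2)<\frac14,
\end{equation}
the boxes lie inside Euclidean four-balls of a common radius less than $1/2$.
These balls have disjoint closures, and they are envelopes with $U=1$. We put
energy and stress on three kinds of segments:
\begin{enumerate}
\item Each of the 8 timelike edges of a box carries a particle at rest with
four-momentum $(1,\bm 0)$.
\item Each of the 24 spacelike edges carries an instantaneous tension with
impulse $z$. On an edge along $x^1$ this means $\sigma^{11}=-z$ times a delta
function of the other three coordinates.
\item From each upper vertex $(\alpha_0,\alpha_1\bm e)$ a free particle with
four-momentum $(1,-z\bm e)$ travels for a time $2\zeta$.
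\end{enumerate}
The free particle arrives at $(\frac12,\frac12\bm e)+(-\alpha_0,-\alpha_1\bm e)$,
which is a lower vertex of a neighboring box. At the upper vertex labelled
$\bm e$, the three kinds of segments contribute $-(1,\bm0)$, $(0,z\bm e)$ and
$(1,-z\bm e)$ to $\partial_\mu S^{\mu\nu}$. At the lower vertex labelled $\bm e$
they contribute $(1,\bm0)$, $(0,z\bm e)$ and $-(1,z\bm e)$. Both sums vanish, so
the tensor is conserved. Its integrals per box are
\begin{equation}
\int\rho=8(2\alpha_0+2\zeta)=4,\qquad \int\bm j=0,\qquad
\int\sigma^{ij}=(-16\alpha_1z+16\zeta z^2)\,\delta^{ij}=-4z\,\delta^{ij}.
\end{equation}
Hence the mean equation of state is $-z$.

We smooth this tensor on a small scale and take small neighborhoods of the
boxes as cores. Then we apply (\ref{speed}) with $s<u\leq\sqrt3$. The free
particles now have speed $\sqrt3\,sz<1$, so the tensor is ordinary outside the
cores, and the envelopes are ellipsoids with $D/\tau=s$. Adding a small positive
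multiple of $\Gamma$ gives a pattern with $w'$ as close to $-s^2z$ as we wish.
Letting $s\to u$ and $z\to1/3$ proves case (a).

The instantaneous tensions violate the DEC, but a slow version of the model
obeys it. Add uniform dust of unit density to the smoothed tensor, and apply
(\ref{speed}) with a small rational $s<u$. The DEC follows from
$\rho\geq2|\bm j|+\|\sigma\|$, which holds for small $s$. After normalization we
obtain a smooth conserved periodic tensor $S_*$ that obeys the DEC, is ordinary
outside its cores, has envelopes with $U<u^2$, and has mean
\begin{equation}
\bar S_*={\rm diag}(1,-c_0,-c_0,-c_0),\qquad 0<c_0\leq\tfrac15 .
\label{filler}
\end{equation}
We call $S_*$ the \emph{filler}. It carries tension, although at a high cost in
energy.

\subsubsection{A model that obeys the dominant energy condition}

To reach the bound under the DEC, the matter that carries the tension must be
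the same matter that is handed over. We achieve this with pulsating spherical
shells. They fill almost all of space, and the filler occupies the rest. Each
sphere leaves a uniform stress outside it undisturbed, as in Hashin's
assemblage of composite spheres \cite{Hashin}.

Choose $u_1<u$ and $\xi\in(0,1]$ with $\xi u_1^2<2$. Choose smooth non-negative
functions $Y_\pm$ of period 1, with disjoint supports and the same mean
$\bar Y>0$, such that $Y_-\leq u_1^2$. We can make $\bar Y$ as close to $u_1^2$
as we wish. Let $Y$ be periodic with $Y''=Y_+-Y_-$.

Let $0<d<1/2$. By the Vitali covering theorem, finitely many disjoint closed
balls fill the open unit cube except for a volume less than $d$. Outside the
balls we put the uniform tension $\sigma^{ij}=-\delta^{ij}$. In a ball of radius
$R_1=(1+d)R$ we put a spherically symmetric tensor. In terms of
\[
(\hat\rho,\hat\jmath,\hat\sigma,\hat h)=
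4\pi r^2(\rho,\;j^r,\;\sigma^{rr},\;\sigma^{\theta\theta}+\sigma^{\phi\phi})
\]
its conservation laws are
\begin{equation}
\partial_t\hat\rho+\partial_r\hat\jmath=0,\qquad
\partial_t\hat\jmath+\partial_r\hat\sigma-\hat h/r=0 . \label{radial}
\end{equation}
Take a small rational period $\tau_s$, the same for all balls, and evaluate $Y$
and $Y_\pm$ at $t/\tau_s$. Define
\begin{equation}
r_s(t)=R+\frac{\tau_s^2\,Y}{R},\qquad m=\frac{4\pi RR_1^2}{\bar Y},\qquad
F(t)=\frac{mY_+}{R}.
\end{equation}
The mean of $F$ is $\bar F=4\pi R_1^2$. The tensor has three parts.
\begin{enumerate}
\item A thin shell of energy $m$, which is under surface tension when
$Y_-\neq0$:
\begin{equation}
(\hat\rho,\hat\jmath,\hat\sigma,\hat h)=
m\,\big(1,\;\dot r_s,\;\dot r_s^2,\;-\xi r_sY_-/R\big)\,\delta(r-r_s).
\label{shell}
\end{equation}
\item For $r<r_s$, a uniform tension $\sigma^{ij}=-q(t)\delta^{ij}$ with
$q=(1-\xi)mY_-/(4\pi Rr_s^2)$.
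\item For $r_s<r<R_1$, a radial tension that pulls the shell outward when
$Y_+\neq0$:
\begin{equation}
(\hat\rho,\hat\jmath,\hat\sigma,\hat h)=
\big(-F_2\chi'',\;F_1\chi',\;-\bar F-(F-\bar F)\chi,\;0\big). \label{layer}
\end{equation}
Here $\chi(r)$ decreases smoothly from 1 for $r\leq(1+d/2)R$ to 0 near $R_1$,
and $F_1$, $F_2$ are periodic with zero mean, $\dot F_1=F-\bar F$ and
$\dot F_2=F_1$.
\end{enumerate}
Equations (\ref{radial}) hold directly away from the shell. At $r=R_1$ the radial
stress matches the uniform tension. At the shell the coefficient of
$\delta(r-r_s)$ in the second equation is
\begin{equation}
m\ddot r_s+\xi\frac{mY_-}{R}+4\pi r_s^2q-F
=\frac mR\,\big[(Y_+-Y_-)+Y_--Y_+\big]=0,
\end{equation}
and the first equation holds identically. So the tensor is conserved.

The mean momentum vanishes by symmetry. The mean stress is $-\delta^{ij}$,
because the difference from the uniform tension is conserved, periodic and
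confined to the balls. For such a difference
$\int\sigma^{ij}dV=\frac{d}{dt}\int x^ij^jdV$ averages to zero.

The inward and the outward pull act at different times, and this lets us
separate them by an envelope. Let $\omega$ be smooth and periodic, equal to $1$
on the support of $Y_-$ and to $-1$ on the support of $Y_+$. The envelope is
\begin{equation}
r<r_e(t)=r_s(t)+\tau_s^3\,\omega(t/\tau_s). \label{env}
\end{equation}
The shell is strictly inside it during the inward pull, strictly outside it
during the outward pull, and crosses it in free flight. Moreover
\begin{equation}
U=-\dot r_e^2-r_e\ddot r_e\leq u_1^2+O(\tau_s)<u^2
\end{equation}
for small $\tau_s$.

Two steps remain: the tensions must be given enough energy to obey the DEC, and
the tension outside the envelopes must be broken up into filler. Both are done
in Appendix B. They give a dominant pattern whose mean pressure is arbitrarily
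close to $-1$ and whose mean energy density is, up to an arbitrarily small
amount, at most
\begin{equation}
\frac{3}{\bar Y}+(1-\xi)\frac{u_1^2}{\bar Y}+O(d). \label{cost}
\end{equation}
The first term is the energy of the shells and the second is that of their
interiors. The filler contributes only to $O(d)$. Now let $d\to0$, then
$\bar Y\to u_1^2$, $u_1\to u$ and $\xi\to\min(1,2/u^2)$. Then (\ref{cost}) tends
to $3/u^2$ for $u^2\leq2$, and to $1+1/u^2$ for $u^2\geq2$. This is
$-1/w_{\rm D}(u)$, which proves case (b).

\subsection{Some additional remarks}

The envelopes in Result 1 cannot be allowed to overlap everywhere, even
slightly. Set $\zeta=0$ in the lattice model. The boxes then touch at their
corners, there are no free flights, and $z$ is unrestricted. After smoothing,
the boxes lie in balls of radius arbitrarily close to $1/2$, while
$w'=-s^2z$ is as negative as we like.

Result 2 agrees with \cite{AP}, since energy crosses every envelope. It also
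agrees with the theorem of Green and Wald that gravitational backreaction
cannot mimic dark energy \cite{GW}. Our metrics converge in $C^1$, so there is
no backreaction in their sense, and the acceleration comes from the mean
pressure of the matter.

The present total equation of state is about $-0.69$. By (\ref{w}) this requires
$u>1.43$, and by Result 2 it is attained under the DEC with $u=1.5$.

\section{Conclusion}

We have studied whether energy transfer through localized intermediate states
can accelerate the cosmic expansion. A negative equation of state for these
states, the necessary condition of \cite{Erdem}, is not sufficient. If the
states lie in disjoint spherical envelopes, the mean equation of state obeys
$w\geq-u^2/3$, and this bound is optimal. Acceleration is impossible for $u<1$
and possible for every $u>1$, whether or not the DEC is imposed. The deciding
quantity is therefore the rate of evolution of a state compared with its
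light-crossing time. The Einstein equations and the DEC do not require a
lifetime of cosmological length.

These results have limits. Result 1 does not apply to a condensate that fills
space. In Result 2 the energy-momentum tensor is constructed directly; we have
not derived it from a Lagrangian or studied its stability. For $u>\sqrt2$ we
have only shown that the optimal $w$ under the DEC lies between
$-\min(1,u^2/3)$ and $w_{\rm D}(u)$. The optimal $w$ under the DEC when all
envelopes are ellipsoids also remains open.

\appendix

\section{Details of the passage from a pattern to solutions of the
Einstein equations}

We define $T_{\mu\nu}$ as the Einstein tensor of a rapidly oscillating metric
divided by $8\pi G$. This is Synge's method, used in a similar way in \cite{GW}.
The point here is to control $T_{\mu\nu}$ pointwise and to make the mean
curvature exactly constant.

The conditions on $S$ in a pattern are strict and are imposed on sets that are
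compact modulo the periods. They therefore survive small uniform changes. We
replace $S$ by a Fej\'er mean, which is a conserved trigonometric polynomial
with the same mean. Next we apply (\ref{speed}) with $s$ close to 1. Apart from
finitely many $s$, no non-zero wave vector $(k_0,\bm k)$ of $S$ is then null.
Finally we add uniform dust to raise $w'$ to $w$, and normalize so that
$\bar S={\rm diag}(1,w,w,w)$.

Since no wave vector is null, we can solve $\Box\bar h=-2(S-\bar S)$ mode by
mode. Conservation of $S$ gives $\partial^\mu\bar h_{\mu\nu}=0$. So the trace
reverse $h$ of $\bar h$ has linearized Einstein tensor $G^{(1)}[h]=S-\bar S$.

We now use the gauge freedom
$h_{\mu\nu}\to h_{\mu\nu}+i(k_\mu\psi_\nu+k_\nu\psi_\mu)$. For a mode with
$\bm k\neq0$ we choose $\bm k\cdot\bm\psi$ to cancel $h_{ii}$, and then $\psi_0$
to cancel $k_ih_{0i}$. For a mode with $\bm k=0$ we cancel $h_{0\mu}$. After
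this, $h_{ii}$ depends only on time, $\partial_ih_{0i}=0$, and
$\Phi=-h_{00}/2$ has zero spatial mean. Hence $\Phi=\partial_i\Psi_i$ for a
periodic $\Psi_i$.

Let $\eta$ be the conformal time of $a_0$, let a prime denote $d/d\eta$, and let
$\rho_0$ be the background density. Put $b=8\pi Ga_0^2\rho_0$. For
$\lambda=1/n$ with $n$ a large integer, evaluate $h$, $\Phi$, $\Psi$ and $S$ at
$(\eta,\bm x)/\lambda$, with $\bm x$ in the unit torus. Define
\begin{align}
ds^2&=-a_0^2(1+\lambda^2b\,\Phi)^2d\eta^2
+\gamma_{ij}(dx^i+\beta^id\eta)(dx^j+\beta^jd\eta),\\
(\gamma_{ij})&=a_0^2\exp\big(\lambda^2b\,(h_{ij})\big),\qquad
\beta^i=\lambda^2b\,h_{0i}-3\lambda^3b\,\frac{a'}{a}\,\Psi_i,
\end{align}
where $a=a_0\exp(\lambda^2b\,h_{ii}/6)$. Then $\sqrt{\det\gamma}=a^3$ depends
only on $\eta$, and the mean curvature is
\begin{equation}
\Theta=\frac{3a'/a-\partial_i\beta^i}{a_0(1+\lambda^2b\,\Phi)}
=\frac{3a'}{a_0\,a}.
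\end{equation}
It is constant on each slice. The lapse has mean $a_0$, so the normalized time
is $dt=a_0\,d\eta$. Also $a=a_0+O(\lambda^2)$ and $\dot a=\dot a_0+O(\lambda)$.

The function $a'/a$ and its first derivative are $O(1)$, and its second
derivative is $O(1/\lambda)$. So, with $g_0$ the Robertson-Walker metric,
\begin{equation}
g-g_0=O(\lambda^2),\qquad \partial(g-g_0)=O(\lambda),\qquad
\partial^2(g-g_0)=a_0^2\,b\,\partial^2h+O(\lambda),
\end{equation}
where $h$ is differentiated with respect to its own arguments. The tensor
$G_{\mu\nu}$ is linear in $\partial^2g$, with coefficients homogeneous of degree
$-1$ in $g$. Therefore
\begin{equation}
G_{\mu\nu}[g]=G_{\mu\nu}[g_0]+b\,G^{(1)}_{\mu\nu}[h]+O(\lambda)
=b\,S_{\mu\nu}+O(\lambda),
\end{equation}
and in the adapted orthonormal frame $T^{ab}=\rho_0S^{ab}+O(\lambda)$ uniformly.
For small $\lambda$ it follows that $\rho>0$, that $\kappa$ is bounded, and that
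$T^{\mu\nu}$ is ordinary outside the rescaled cores. The DEC holds if the pattern
is dominant. Averaging over the fast variables gives
$\int P\,dt/\int E\,dt\to w$.

For each envelope $f$ of the pattern take
$\lambda^2a_0^2\,f(\eta/\lambda,\bm x/\lambda)$. Its gradient is $O(\lambda)$
and the Christoffel symbols are bounded. So its frame Hessian equals the flat
Hessian of $f$ up to $O(\lambda)$. Hence $U<u^2$, $\bm v=O(\lambda)$, and
(H1)--(H3) hold with $\epsilon,\ell=O(\lambda)$. The rescaled cores have size and
duration $O(\lambda)$. This gives all the statements of Result 2.

\section{Details of the derivation of (\ref{cost})}

By (\ref{filler}), the tensor
${\rm diag}(1,0,0,0)-\frac12\bar S_*=\frac12{\rm diag}(1,c_0,c_0,c_0)$ is
interior to ${\cal K}$. So there is a $c_1>0$ such that
\begin{equation}
{\rm diag}(1,0,0,0)+B\;\in\;\tfrac12\bar S_*+{\cal K}
\qquad\text{for all symmetric $B$ with }\|B\|\leq c_1 . \label{near}
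\end{equation}

{\it Outer tension.} Let $Z_+$ be the support of the uniform tension and of
(\ref{layer}). In each ball it is contained in the union of $r\geq(1+d/2)R$ and
of the set where $r\geq r_s$ and $t/\tau_s\in{\rm supp}\,Y_+$. For small $\tau_s$
we have $|r_s-R|<dR/4$, and by (\ref{env}) $Z_+$ is disjoint from the closed
envelopes. The stress on $Z_+$ has norm at most $9\max Y_+/\bar Y$, because
$R_1/r\leq3$ there. The terms with $F_1$ and $F_2$ are $O(\tau_s)$. We add static
dust of density
\begin{equation}
\rho_1=\frac{1+9\max Y_+/\bar Y}{c_1}
\end{equation}
outside the balls and in the layers $(1-d)R<r<R_1$. These regions have total
volume at most $7d$, and $\rho_1$ does not depend on $d$ or on the packing. For
small $\tau_s$, (\ref{near}) shows that on $Z_+$ the outer tension and this dust
add up to $\frac12\rho_1\bar S_*$ plus an ordinary tensor.

{\it Inner tension.} Let $Z_-$ be the set where $r\leq r_s$ and
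$t/\tau_s\in{\rm supp}\,Y_-$. Its components are compact and lie inside the
envelopes. In its local rest frame the shell (\ref{shell}) has energy density
proportional to $1-\dot r_s^2$ and two equal tensions proportional to
$\xi r_sY_-/(2R)$. Since $\xi u_1^2<2$, it obeys the DEC for small $\tau_s$.
Outside $Z_-$ it is ordinary. In each ball we also add static dust of density
\begin{equation}
\rho_2=(1-\xi)\,\frac{u_1^2}{\bar Y}\,\frac{(1+d)^2}{(1-d)^2}\;\geq\;q ,
\end{equation}
so that the interior obeys the DEC too.

Static dust is conserved and has no stress. Since
$m/(\frac43\pi R_1^3)\leq3/\bar Y$, the mean energy density is now at most
$3/\bar Y+\rho_2+7d\rho_1$, which is (\ref{cost}). After smoothing on a
sufficiently small scale, the total tensor is smooth and conserved and has the
form
\begin{equation}
S_0=S_{\rm o}+S_{\rm d}+A\,\bar S_* .
\end{equation}
Here $S_{\rm o}$ is ordinary. The tensor $S_{\rm d}$ obeys the DEC and is
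supported in small neighborhoods of the components of $Z_-$, which we take as
cores. The function $A\geq0$ is smooth, and its support is at a positive distance
from the closed envelopes.

{\it Insertion of the filler.} We replace $\bar S_*$ by a fine copy of $S_*$,
using a potential to keep the conservation law exact. This device is standard
for divergence-free tensors (see for example \cite{CMO}). With all contractions
Euclidean, and $\Delta_4$ the four-dimensional Laplacian, define for symmetric
$\varphi$
\begin{equation}
{\cal D}[\varphi]^{\mu\nu}=\Delta_4\varphi^{\mu\nu}
+\delta^{\mu\nu}\partial_\alpha\partial_\beta\varphi^{\alpha\beta}
-\partial_\mu\partial_\alpha\varphi^{\alpha\nu}
-\partial_\nu\partial_\alpha\varphi^{\alpha\mu}.
\end{equation}
This tensor is symmetric and identically conserved, and it has zero mean if
$\varphi$ is periodic. Let $\varphi$ be the periodic solution with zero mean of
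$\Delta_4\varphi=S_*-\bar S_*$. Then $\partial_\mu\varphi^{\mu\nu}=0$, so
${\cal D}[\varphi]=S_*-\bar S_*$. For a small $\gamma_0>0$ and a large integer
$M$ put
\begin{align}
S&=S_0+\gamma_0\Gamma+{\cal D}\big[M^{-2}A(x)\,\varphi(Mx)\big]\nonumber\\
&=S_{\rm o}+S_{\rm d}+A(x)\,S_*(Mx)+\gamma_0\Gamma+O(1/M).
\end{align}
This tensor is conserved and has mean $\bar S_0+\gamma_0\Gamma$. It is periodic,
because the time periods of $S_0$ and $S_*$ are rational.

To the envelopes (\ref{env}) we add those ellipsoids of $S_*(Mx)$ that meet the
support of $A$, together with their cores. They have $U<u^2$, and for large $M$
their closures avoid the closed envelopes (\ref{env}). The first three terms in
the last line obey the DEC everywhere and are ordinary outside the cores. For
large $M$ the term $\gamma_0\Gamma+O(1/M)$ lies in the interior of ${\cal K}$.
Hence $S$ is a dominant pattern, with the mean stated in the text.

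\end{document}
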